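\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calp}{{\mathcal P}}
\newcommand{\caly}{{\mathcal Y}}
\newcommand{\dbar}{\bar{\partial}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Similarity in the Fock space]{A Similarity Theorem for Polynomial Submodules of the Fock Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the similarity problem for the polynomially generated quasi-invariant subspaces of the Fock space on $\C^n$, in every dimension and every finite multiplicity. Write a nonzero polynomial ideal as $I=pL$, where $p$ is its greatest common divisor. We prove that the subspaces similar to the closure of $I$ are exactly the closures of the ideals $(p+u)L$, where $u$ has smaller degree than $p$ and is integral over the span of the derivatives of $p$. Thus every similarity orbit is a finite dimensional affine space. We give a complete similarity invariant for modules of vector-valued polynomials, and show that quasi-similarity implies similarity. We also identify the adjoint of multiplication by an arbitrary matrix polynomial. The appendix contains the division estimate on which these results rest.
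\end{abstract}

\maketitle

\section{Introduction}

Let $A=\C[z_1,\dots,z_n]$, and let $H$ be a Hilbert space of holomorphic functions containing $A$. Every ideal of $A$ has a closure in $H$, and a basic problem is to decide when two such closures are similar. On bounded domains the rigidity theorem of Douglas, Paulsen, Sah and Yan \cite{dpsy} answers this question for large classes of ideals of height at least two.

In this article we take $H$ to be the Fock space. Put $d\mu=\pi^{-n}e^{-|z|^2}dV$, let $\F^r$ be the space of entire maps $\C^n\to\C^r$ that are square integrable for $\mu$, and write $\F=\F^1$. The closure in $\F^r$ of a submodule $N\subset A^r$ is denoted by $[N]$.

Multiplication by a nonconstant polynomial is unbounded on $\F$, and Guo and Zheng \cite{gz} introduced the following substitutes for submodules and module maps. A closed subspace $M\subset\F^r$ is \emph{quasi-invariant} if $hf\in M$ whenever $h\in A$, $f\in M$ and $hf\in\F^r$. A bounded operator $T:M\to M'$ between closed subspaces of $\F^r$ and $\F^s$ is a \emph{quasi-module map} if
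\[
T(hf)=h\,Tf\qquad\text{whenever } h\in A \text{ and } f,\,hf\in M.
\]
The subspaces $M$ and $M'$ are \emph{similar} if there are mutually inverse quasi-module maps between them. They are \emph{quasi-similar} if there are quasi-module maps with dense range in both directions.

The similarity problem asks for all subspaces similar to a given $[I]$; see \cite{cg} for an account. It has been answered for several classes of ideals. Finite codimension and the case of one variable were treated in \cite{gz} and \cite{cgh}. Guo \cite{guo} proved that similar homogeneous quasi-invariant subspaces coincide. Guo and Hou \cite{gh} found the orbit of $[pA]$ when $p$ has a leading term, that is, a monomial divisible by all its other monomials; see also \cite{ii}. For $n\geq2$ a generic polynomial has no leading term, so these results leave the problem open even for principal ideals.

To state the solution, we attach to a scalar or vector-valued polynomial $e$ the local norms
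\[
\|e\|_a=\Big(\sum_\alpha\frac{|\partial^\alpha e(a)|^2}{\alpha!}\Big)^{1/2},\qquad a\in\C^n .
\]
For $p,q\in A$ we write $q\prec p$ if $\|q\|_a\leq C\|p\|_a$ for some constant $C$ and all $a\in\C^n$. With $a$ restricted to $\mathbb R^n$, this is H\"ormander's comparison of differential operators \cite[Sec.~10.4]{ho}. For $p\neq0$ consider the finite dimensional vector space
\[
W(p)=\{u\in A\ :\ u\prec p,\ \deg u<\deg p\}.
\]
Lemma \ref{lem:integral} describes $W(p)$ in purely algebraic terms.

\begin{theorem}\label{thm:ideals}
Let $I=pL$ be a nonzero ideal of $A$, where $p$ is the greatest common divisor of $I$. For a closed subspace $M\subset\F$ the following are equivalent.
\begin{enumerate}
\item $M$ is similar to $[I]$.
\item $M$ is quasi-similar to $[I]$.
\item $M=[qL]$ for a polynomial $q$ with $q\prec p$ and $p\prec q$.
\item $M=[(p+u)L]$ for some $u\in W(p)$.
\end{enumerate}
The polynomial $u$ in {\rm(4)} is determined by $M$.
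\end{theorem}

Condition (3) consists of two inequalities, while (4) contains only one. Their equivalence has no counterpart over $\mathbb R^n$. We derive it from a fixed point theorem for unipotent groups. It has the following consequence for a single operator.

\begin{corollary}\label{cor:one-map}
With $I=pL$ as above, the quasi-module maps $[I]\to\F$ are the operators $f\mapsto(q/p)f$ with $q\prec p$. Such an operator is bounded below if and only if $\deg q=\deg p$.
\end{corollary}

The first three conditions of Theorem \ref{thm:ideals} are a special case of a classification in arbitrary finite multiplicity. For a submodule $N\subset A^r$, let $N_k$ be the space of its elements of degree at most $k$.

\begin{theorem}\label{thm:modules}
Let $N\subset A^r$ be a submodule and $M\subset\F^s$ a closed subspace. The following are equivalent.
\begin{enumerate}
\item $M$ is similar to $[N]$.
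\item $M$ is quasi-similar to $[N]$.
\item $M=[N']$ for a submodule $N'\subset A^s$, and there are an isomorphism of $A$-modules $\varphi:N\to N'$ and constants $C_k$ such that
\[
C_k^{-1}\|e\|_a\leq\|\varphi(e)\|_a\leq C_k\|e\|_a,\qquad e\in N_k,\ a\in\C^n,\ k\geq0 .
\]
\end{enumerate}
\end{theorem}

Our analytic tool also applies to a question on unbounded Toeplitz operators. Let $P=\sum P_\alpha z^\alpha$ be an $s\times r$ matrix polynomial. Let $M_P$ be multiplication by $P$ on the domain $\{f\in\F^r: Pf\in\F^s\}$, and put $P^*(\partial)=\sum P_\alpha^*\partial^\alpha$. Newman and Shapiro \cite{ns1}, \cite{ns2} identified $M_P^*$ in the scalar case. Cicho\'n \cite{ci} and Cicho\'n and Shapiro \cite{cs} studied the vector-valued problem and solved it for certain classes of symbols.

\begin{corollary}\label{cor:adjoint}
For every matrix polynomial $P$, the adjoint $M_P^*$ is $P^*(\partial)$ on the domain $\{u\in\F^s: P^*(\partial)u\in\F^r\}$. The polynomials form a core for both $M_P$ and $M_P^*$.
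\end{corollary}

\begin{remark}\label{rmk:credit}
The tool is Theorem \ref{thm:division}, a division theorem for $[N]$ with no loss in the weight. It is close to recent work on the Arveson--Douglas conjecture.
\begin{enumerate}
\item It contains an approximation statement which goes back to \cite{ns2} for principal ideals. Fock approximation for general ideals is treated by Bruce and Dor-On \cite[Sec.~4]{bd}, and we claim no novelty for it.
\item Its proof uses uniform local division in a compact family of modules with fixed Hilbert function, and metrics of small curvature on spaces of polynomials. Both devices appear in the work of Ding, Fang and Tang \cite[Theorem C]{dft1}, \cite{dft2}. We give a full proof of the Fock space version that we need.
\end{enumerate}
\end{remark}

In Sec.~\ref{sec:norms} we collect the properties of the local norms, state the division theorem, and deduce Corollary \ref{cor:adjoint}. In Sec.~\ref{sec:maps} we find all quasi-module maps on $[N]$ and prove Theorem \ref{thm:modules}. Theorem \ref{thm:ideals} and Corollary \ref{cor:one-map} are proved in Sec.~\ref{sec:orbit}. Sec.~\ref{sec:remarks} discusses the hypotheses, and the Appendix proves the division theorem.

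\section{Local norms and division}\label{sec:norms}

In this section we fix notation and describe the elements of $[N]$.

\subsection{Local norms}
Let $\|\cdot\|$ be the norm of $\F^r$, and let $k_a(z)=e^{z\cdot\bar a-|a|^2/2}$ be the normalized reproducing kernel. Recall that $|f(a)|\leq e^{|a|^2/2}\|f\|$, and that the monomials are orthogonal with $\|z^\alpha\|^2=\alpha!$. Write $\tau_ae=e(a+\cdot)$. Taylor's formula and a change of variables give, for a polynomial $e$,
\begin{equation}\label{eq:local}
\|e\|_a=\|\tau_ae\|=\|k_ae\| .
\end{equation}

\begin{lemma}\label{lem:norms}
Let $p\in A$ and $e\in A^r$ have degree at most $d$. In {\rm(1)} and {\rm(2)} the constant depends only on $n$, $r$ and $d$.
\begin{enumerate}
\item $\|e\|_{a+b}\leq C(1+|b|)^d\|e\|_a$.
\item $C^{-1}\|p\|_a\|e\|_a\leq\|pe\|_a\leq C\|p\|_a\|e\|_a$.
\item If $v$ is an entire map with $|v(a)|\leq C_1\|e\|_a$ for all $a$, then $v$ is a polynomial, $\deg v\leq\deg e$, and $\|v\|_a\leq C_2\|e\|_a$ for all $a$.
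\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{eq:local}) it suffices to prove (1) and (2) for $a=0$. On the polynomials of degree at most $d$, the matrix entries of $\tau_b$ are polynomials in $b$ of degree at most $d$. This gives (1). The function $\|pe\|$ is continuous and positive on the compact set $\|p\|=\|e\|=1$, which gives (2). In (3), part (1) shows that $|v(a)|\leq C(1+|a|)^{\deg e}$, so Liouville's theorem applies. It also shows that
\[
\|v\|_a^2=\int|v(a+b)|^2d\mu(b)\leq C\|e\|_a^2\int(1+|b|)^{2d}d\mu(b). \qedhere
\]
\end{proof}

\subsection{The division theorem}
Let $\calo_a$ be the ring of holomorphic germs at $a$. For an entire map $g:\C^n\to N_d$, let $(\delta g)(z)\in\C^r$ be the value of the polynomial $g(z)$ at the point $z$. If $g(z)=\sum g_i(z)e_i$ in a basis $(e_i)$ of $N_d$, then $(\delta g)(z)=\sum g_i(z)e_i(z)$. Note that $|(\delta g)(z)|\leq\|g(z)\|_z$.

\begin{theorem}\label{thm:division}
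For every submodule $N\subset A^r$ there are an integer $d=d(N)$ and a constant $C$ such that $N_d$ generates $N$ and the following conditions on $f\in\F^r$ are equivalent.
\begin{enumerate}
\item $f\in[N]$.
\item For every $a\in\C^n$, the germ of $f$ at $a$ lies in $N\calo_a$.
\item $f=\delta g$ for an entire map $g:\C^n\to N_d$ with
\[
\int\|g(z)\|_z^2\,d\mu(z)\leq C\|f\|^2 .
\]
\end{enumerate}
\end{theorem}

The proof is in the Appendix.

\begin{corollary}\label{cor:contract}
The subspace $[N]$ is quasi-invariant, and $[N]\cap A^r=N$.
\end{corollary}

\begin{proof}
Condition (2) is preserved under multiplication by polynomials. If a polynomial satisfies (2), then it lies in the localization of $N$ at every maximal ideal of $A$, because $\calo_a$ is faithfully flat over the algebraic local ring at $a$. Hence it lies in $N$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:adjoint}}
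Consider the module $N=\{(h,Ph):h\in A^r\}\subset A^{r+s}$. If $f$ is in the domain of $M_P$, then $(f,Pf)$ satisfies condition (2) of Theorem \ref{thm:division}. So the graph of the closed operator $M_P$ is $[N]$, and $A^r$ is a core for $M_P$.

The pairing $\langle h,u\rangle=\sum\alpha!\,\langle h_\alpha,u_\alpha\rangle$ of Taylor coefficients makes sense for a polynomial $h$ and any entire $u$. It is bounded as a function of $h$ exactly when $u$ is in the Fock space. We have $\langle Ph,u\rangle=\langle h,P^*(\partial)u\rangle$ whenever $h$ or $u$ is a polynomial. Thus the adjoint of $M_P|_{A^r}$, which is $M_P^*$, equals $P^*(\partial)$ on the stated domain. Likewise the adjoint of $P^*(\partial)|_{A^s}$ is $M_P$, so the closure of $P^*(\partial)|_{A^s}$ is $M_P^*$. \qed

\section{A similarity theorem in finite multiplicity}\label{sec:maps}

In this section we show that every quasi-module map on $[N]$ is algebraic, and that its boundedness can be tested on the vectors $k_ae$ with $e\in N_d$.

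\subsection{Quasi-module maps}

\begin{proposition}\label{prop:maps}
Let $N\subset A^r$ be a submodule and $d=d(N)$.
\begin{enumerate}
\item Let $T:[N]\to\F^s$ be a quasi-module map. Then $\varphi=T|_N$ is an $A$-linear map into $A^s$ that does not raise degrees, and
\[
\|\varphi(e)\|_a\leq\|T\|\,\|e\|_a,\qquad e\in N,\ a\in\C^n .
\]
The closure of the range of $T$ is $[\varphi(N)]$.
\item Let $\varphi:N\to A^s$ be $A$-linear, with $\|\varphi(e)\|_a\leq C\|e\|_a$ for all $e\in N_d$ and $a\in\C^n$. Then $\varphi$ extends to a quasi-module map $[N]\to\F^s$, given by multiplication by a rational matrix.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The map $T|_N$ is $A$-linear by definition. Let $e\in N$, and let $h_j$ be the Taylor polynomials of $k_a$. Since $|h_j(z)|\leq e^{|a||z|}$, dominated convergence gives $h_je\to k_ae$ in $\F^r$. Hence $k_ae\in[N]$. Norm convergence implies pointwise convergence, so
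\begin{equation}\label{eq:kernel}
T(k_ae)=\lim_j h_j\,Te=k_a\,Te .
\end{equation}
Evaluating at $a$ and using (\ref{eq:local}), we obtain $|(Te)(a)|\leq\|T\|\,\|e\|_a$. By Lemma \ref{lem:norms}(3), $Te$ is a polynomial of degree at most $\deg e$. Taking norms in (\ref{eq:kernel}) gives the stated inequality. The last assertion holds because $N$ is dense in $[N]$.

(2) The map $\varphi$ extends to a linear map over the field of rational functions, first on the span of $N$ and then on the whole of $\C(z)^r$. So there is a rational matrix $\Phi$ with $\varphi(e)=\Phi e$ for all $e\in N$. Given $f\in[N]$, choose $g=\sum g_ie_i$ as in Theorem \ref{thm:division}(3). Away from the poles of $\Phi$ we have
\[
\Phi(z)f(z)=\sum_i g_i(z)\,\varphi(e_i)(z).
\]
Thus $\Phi f$ is entire, and its value at $z$ is the value at $z$ of the polynomial $\varphi(g(z))$. Therefore
\[
|(\Phi f)(z)|\leq\|\varphi(g(z))\|_z\leq C\|g(z)\|_z .
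\]
Integration gives $\|\Phi f\|\leq C'\|f\|$. The operator $f\mapsto\Phi f$ commutes with multiplication by polynomials, so it is a quasi-module map.
\end{proof}

\subsection{Proof of Theorem \ref{thm:modules}}
Clearly (1) implies (2).

Assume (2), and let $T:[N]\to M$ and $S:M\to[N]$ be quasi-module maps with dense range. Put $\varphi=T|_N$ and $N'=\varphi(N)$. By Proposition \ref{prop:maps}(1), $N'$ is a submodule of $A^s$ and $M=[N']$. The same proposition now applies to $S$. It shows that $\psi=S|_{N'}$ takes values in $A^r$ and that $[\psi(N')]=[N]$. By Corollary \ref{cor:contract}, $\psi(N')=N$.

It follows that $\theta=\psi\varphi$ is a surjective endomorphism of the noetherian module $N$. Hence $\theta$ is injective, and $\varphi:N\to N'$ is an isomorphism. Since $\theta$ does not raise degrees, it restricts to an automorphism of each finite dimensional space $N_k$. The inverse of this restriction is a polynomial in $\theta$, and that polynomial does not depend on $a$. For each of the norms $\|\cdot\|_a$, the operator $\theta$ has norm at most $\|S\|\|T\|$. So $\theta^{-1}$ is bounded on $N_k$ uniformly in $a$, and
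\[
\|e\|_a\leq C_k\|\theta e\|_a\leq C_k\|S\|\,\|\varphi(e)\|_a,\qquad e\in N_k .
\]
Together with Proposition \ref{prop:maps}(1), this proves (3).

Assume (3). By Lemma \ref{lem:norms}(3), $\varphi$ preserves degrees, so $\varphi(N_k)=N'_k$ for all $k$. Proposition \ref{prop:maps}(2) extends $\varphi$ and $\varphi^{-1}$ to quasi-module maps $[N]\to[N']$ and $[N']\to[N]$. They are inverse to each other on dense subspaces, hence everywhere. This proves (1). \qed

\section{Linearization of the similarity orbit}\label{sec:orbit}

In this section we study the relation $\prec$ by compactifying the translates of a pair of polynomials, and we prove Theorem \ref{thm:ideals}.

\subsection{Polynomials of equal strength}
We use the following fact. Suppose that the additive group $\C^n$ acts algebraically on a nonempty complex projective variety, which may be reducible. Then there is a fixed point, by Borel's theorem. If the variety is connected, then so is the set of fixed points, by a theorem of Horrocks \cite{hor}. The case of $\C^n$ follows from that of $\C$ by treating the $n$ commuting factors in turn.

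We write $q_m$ for the homogeneous part of degree $m$ of a polynomial $q$.

\begin{proposition}\label{prop:strength}
Let $p\neq0$ have degree $m$, and let $q\prec p$. Then $\deg q\leq m$ and $q_m=tp_m$ for some $t\in\C$. Moreover, $p\prec q$ if and only if $t\neq0$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:norms}(3) gives $\deg q\leq m$. Let $\mathbb P$ be the projective space of pairs of polynomials of degree at most $m$. The group $\C^n$ acts on $\mathbb P$ by translations. Let $Y$ be the closure of the orbit
\[
\{[\tau_ap:\tau_aq]\ :\ a\in\C^n\}.
\]
The orbit is constructible, so its euclidean and Zariski closures agree. Thus $Y$ is an irreducible invariant projective variety. The inequality $\|\tau_aq\|\leq C\|\tau_ap\|$ passes to the closure, so $Y$ contains no point of the form $[0:v]$.

Translations are unipotent operators. A line that is invariant under them is therefore fixed pointwise, and is spanned by a pair of constants. Hence the fixed points in $\mathbb P$ form a projective line. The fixed points in $Y$ form a closed subvariety of this line that omits $[0:1]$, so they are finite in number. They also form a nonempty connected set. We conclude that $Y$ has exactly one fixed point, say $[1:t]$.

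If $p_m(b)\neq0$, then $\lambda^{-m}(\tau_{\lambda b}p,\tau_{\lambda b}q)$ tends to the constant pair $(p_m(b),q_m(b))$ as $\lambda\to\infty$. This pair defines a fixed point in $Y$. Hence $q_m(b)=tp_m(b)$ on a dense set of $b$, and $q_m=tp_m$.

If $t=0$, then $\deg q<m$, and $p\prec q$ is excluded by Lemma \ref{lem:norms}(3). Conversely, suppose that $p\prec q$ fails. Then $\|\tau_aq\|/\|\tau_ap\|$ tends to $0$ along a sequence of points $a$. So $Y$ meets the invariant linear subspace of points $[v:0]$. The intersection contains a fixed point, which must be $[1:0]$. Thus $t=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ideals} and Corollary \ref{cor:one-map}}
Every $A$-linear map $\varphi:I\to A$ is multiplication by a rational function $\Phi$. Since $p\Phi L\subset A$, the reduced denominator of $p\Phi$ divides every element of $L$. As $L$ has greatest common divisor $1$, the function $q=p\Phi$ is a polynomial. Thus $\varphi(p\ell)=q\ell$ for $\ell\in L$, and every $q\in A$ occurs in this way. By Lemma \ref{lem:norms}(2),
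\begin{equation}\label{eq:ratio}
C^{-1}\frac{\|q\|_a}{\|p\|_a}\leq\frac{\|q\ell\|_a}{\|p\ell\|_a}\leq C\,\frac{\|q\|_a}{\|p\|_a},
\end{equation}
uniformly for $a\in\C^n$ and for nonzero $\ell\in L$ of bounded degree. Theorem \ref{thm:modules} now gives the equivalence of (1), (2) and (3).

Let $q$ be as in (3). By Proposition \ref{prop:strength}, $q_m=tp_m$ with $t\neq0$. Then $u=q/t-p$ lies in $W(p)$, and $qL=(p+u)L$. Conversely, if $u\in W(p)$, then $p+u\prec p$, and Proposition \ref{prop:strength} with $t=1$ gives $p\prec p+u$. So (3) and (4) are equivalent.

If $u,u'\in W(p)$ give the same subspace, then $(p+u)L=(p+u')L$ by Corollary \ref{cor:contract}. Taking greatest common divisors, we see that $p+u$ and $p+u'$ are proportional. They have the same part of top degree, so $u=u'$. This proves Theorem \ref{thm:ideals}.

The first assertion of Corollary \ref{cor:one-map} follows from Proposition \ref{prop:maps} and (\ref{eq:ratio}). If $\deg q=\deg p$, then $p\prec q$ by Proposition \ref{prop:strength}, and multiplication by $p/q$ on $[qL]$ is a bounded inverse. If the operator is bounded below, we test it on the vectors $k_ap\ell$ for a fixed nonzero $\ell\in L$. By (\ref{eq:local}) and (\ref{eq:ratio}) we get $p\prec q$, and hence $\deg q=\deg p$. \qed

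\subsection{An algebraic description of the orbit}
Let $D(p)$ be the linear span of all derivatives $\partial^\alpha p$, including $p$ itself. Let $D(p)^j$ be the span of all products of $j$ elements of $D(p)$. The next lemma is a form of the usual growth criterion for integral dependence.

\begin{lemma}\label{lem:integral}
Let $p\neq0$. A polynomial $u$ satisfies $u\prec p$ if and only if it is integral over $D(p)$, in the sense that
\[
u^k+c_1u^{k-1}+\dots+c_k=0
\]
for some $k\geq1$ and some $c_j\in D(p)^j$.
\end{lemma}

\begin{proof}
Such an equation gives $|u(a)|\leq2\max_j|c_j(a)|^{1/j}\leq C\|p\|_a$, so $u\prec p$ by Lemma \ref{lem:norms}(3). Conversely, let $u\prec p$. Some derivative of $p$ is a nonzero constant, so
\[
a\longmapsto\big[(\partial^\alpha p(a))_{|\alpha|\leq\deg p}:u(a)\big]
\]
is a morphism from $\C^n$ to a projective space. The closure of its image is a variety that omits the point $[0:\dots:0:1]$. Choose a homogeneous polynomial that vanishes on this variety and takes the value $1$ at $(0,\dots,0,1)$. It gives the required equation.
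\end{proof}

We list some orbits. In each case $I=pL$ as in Theorem \ref{thm:ideals}.
\begin{enumerate}
\item If the zero set of $I$ has codimension at least two, then $p$ is constant and $W(p)=0$. No other subspace of $\F$ is quasi-similar to $[I]$.
\item Let $m=\deg p\geq1$, and suppose that $\nabla p_m$ has no zero outside the origin. This holds for a generic $p$, and for every nonconstant $p$ when $n=1$. Then $\|p\|_a\geq c(1+|a|)^{m-1}$, so $W(p)$ consists of all polynomials of degree less than $m$. The orbit of $[I]$ consists of the $[qL]$ with $\deg q=m$ and $q_m=p_m$.
\item If $p$ has the leading term $z^\beta$, then $D(p)$ is spanned by the monomials dividing $z^\beta$. A polynomial $u\prec p$ has degree at most $\beta_i$ in $z_i$, so $W(p)$ is spanned by the proper divisors of $z^\beta$. For $L=A$ we recover the theorem of Guo and Hou \cite{gh}.
\item Let $p=z_1^2+cz_2$ on $\C^2$. Then $1,z_1\in W(p)$. On the zero set of $p$ we have $\|p\|_a\leq C(1+|a_1|)$, while $|a_2|/(1+|a_1|)$ is unbounded there. Hence $W(p)$ is spanned by $1$ and $z_1$. The subspaces $[(z_1^2+cz_2)A]$, $c\in\C$, are pairwise non-similar, although their generators have the same part of top degree.
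\end{enumerate}

\section{Concluding remarks}\label{sec:remarks}

We comment on the two finiteness conditions that occur above.

\subsection{Bounded degree}
By Proposition \ref{prop:maps}, a quasi-module map $[N]\to\F^s$ is determined by a linear map from $N_{d(N)}$ to the polynomials of degree at most $d(N)$. These maps therefore form a finite dimensional space. The same proposition shows that condition (3) of Theorem \ref{thm:modules} can be checked in a single degree: it is enough to have $\varphi(N_k)=N'_k$ and the two inequalities for $k=\max(d(N),d(N'))$.

\subsection{Infinite multiplicity}
The setting of \cite{ci} and \cite{cs} allows the coefficients of $P$ to be bounded operators on a Hilbert space $H$. Corollary \ref{cor:adjoint} does not extend to this generality.

\begin{proposition}
For a polynomial $P$ of degree at most $3$ with bounded operator coefficients, the $H$-valued polynomials are a core for $M_P$. This fails for some $P$ of degree $4$ in one variable.
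\end{proposition}

\begin{proof}
Let $P=P_0+\dots+P_3$ and $f=\sum f_k$ be the homogeneous expansions, with $f$ in the domain of $M_P$. Then $\|P_jf_k\|\leq C(k+1)^{j/2}\|f_k\|$. Let $\chi_R$ equal $1$ on $(-\infty,R]$, vanish on $[2R,\infty)$, and be linear in between. Put $f^R=\sum\chi_R(k)f_k$. We have
\[
Pf^R-\sum_l\chi_R(l-3)(Pf)_l=\sum_{j\leq2}\sum_k\big(\chi_R(k)-\chi_R(k+j-3)\big)P_jf_k .
\]
The coefficients on the right are at most $3/R$ in modulus and vanish unless $R<k<2R+3$. So the right side has norm at most $C(\sum_{k>R}\|f_k\|^2)^{1/2}$. Hence $f^R\to f$ and $Pf^R\to Pf$.

For the example, let $H$ have the orthonormal basis $(\varepsilon_k)_{k\geq1}$, and put
\[
x_k=\frac{z^k\varepsilon_k}{\sqrt{k!}},\qquad y_k=\frac{z^{k+3}\varepsilon_k}{\sqrt{(k+3)!}},\qquad c_k=k^{3/4}.
\]
Define $P=Bz^3-B'z^4$ by
\[
B\varepsilon_k=c_k^2\sqrt{\frac{k!}{(k+3)!}}\;\varepsilon_k,\qquad
B'\varepsilon_k=c_kc_{k+1}\sqrt{\frac{k!}{(k+4)!}}\;\varepsilon_{k+1}.
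\]
These operators are bounded, and $Px_k=c_k(c_ky_k-c_{k+1}y_{k+1})$. The functions $f=\sum x_k/c_k$ and $u=\sum y_k/c_k$ lie in the $H$-valued Fock space. The series for $Pf$ telescopes pointwise to $y_1$, so $f$ is in the domain of $M_P$ and $\langle Pf,u\rangle=1$. On the other hand $\langle Px_k,u\rangle=0$, and $P(z^j\varepsilon_k)$ is orthogonal to every $y_l$ when $j\neq k$. Thus $\langle Ph,u\rangle=0$ for every $H$-valued polynomial $h$, and these polynomials are not a core.
\end{proof}

\section{Appendix: proof of the division theorem}

In this appendix we prove Theorem \ref{thm:division}; see Remark \ref{rmk:credit} for related work. We resolve all translates of $N$ and their limits at once, divide locally with uniform bounds, and patch by solving $\dbar$.

We write elements of $N$ as polynomials in a variable $w$, and keep $z$ for points of $\C^n$. Let $\calp_k$ be the space of $\C^r$-valued polynomials in $w$ of degree at most $k$, with the Fock norm. Let $\caly$ be the closure of the set of sequences $(\tau_aN_k)_{k\geq0}$, $a\in\C^n$, in the product of the Grassmannians of the spaces $\calp_k$. It is compact. Every $V=(V_k)\in\caly$ satisfies
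\[
\dim V_k=\dim N_k,\qquad V_k+w_1V_k+\dots+w_nV_k\subset V_{k+1}.
\]
Put $V_k=0$ for $k<0$. Then $V_\infty=\bigcup V_k$ is a module over $\C[w]$, with associated graded module $\operatorname{gr}V=\bigoplus V_k/V_{k-1}$.

\begin{lemma}\label{lem:tor}
There is an integer $d\geq0$ such that $\operatorname{Tor}_j^{\C[w]}(\operatorname{gr}V,\C)$ vanishes in all degrees greater than $d$, for all $j$ and all $V\in\caly$.
\end{lemma}

\begin{proof}
Let $S=\C[w_0,w]$. The spaces $\widehat V_k=\{w_0^ke(w/w_0):e\in V_k\}$ form a graded submodule $\widehat V$ of $S^r$, whose Hilbert function does not depend on $V$. Since $w_0$ is not a zero divisor on $\widehat V$ and $\widehat V/w_0\widehat V=\operatorname{gr}V$, the groups in question equal $\operatorname{Tor}_j^S(\widehat V,\C)$. Their graded dimensions do not decrease when $\widehat V$ is replaced by an initial module \cite[Theorem 8.29]{ms}, which is a monomial submodule with the same Hilbert function.

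It remains to see that there are only finitely many such monomial submodules. Otherwise a diagonal argument gives a sequence of distinct ones which is eventually constant in each degree. Its limit is a submodule with the same Hilbert function. Being finitely generated, the limit is contained in almost all terms of the sequence. It is then equal to them, which is a contradiction.
\end{proof}

Fix this $d$. Put $K_{-1}(V)=\C^r$ and $K_j(V)=V_{d-j}\otimes\Lambda^j\C^n$ for $j\geq0$. Let $\iota_i$ be contraction with the $i$th coordinate covector. Define $\delta(z):K_j(V)\to K_{j-1}(V)$ by
\[
\delta(z)e=e(z)\quad(j=0),\qquad\qquad\delta(z)=\sum_i(w_i-z_i)\otimes\iota_i\quad(j\geq1).
\]

\begin{lemma}\label{lem:resolution}
For every $V\in\caly$, the space $V_d$ generates $V_\infty$, and the complex of sheaves on $\C^n$
\[
0\longrightarrow K_n(V)\otimes\calo\stackrel{\delta}{\longrightarrow}\cdots\stackrel{\delta}{\longrightarrow}K_0(V)\otimes\calo\stackrel{\delta}{\longrightarrow}\calo^r
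\]
is exact. The image of the last map is $V_\infty\calo$.
\end{lemma}

\begin{proof}
For each $k$, let $K^{(k)}$ be the complex with terms $V_{k-j}\otimes\Lambda^j\C^n\otimes\C[z]$, $j\geq0$, and differential $\delta$. The union of these complexes is the Koszul complex of the regular sequence $(w_i-z_i)$ on $V_\infty\otimes\C[z]$. It resolves $V_\infty$ through the substitution $w=z$. The quotient $K^{(k)}/K^{(k-1)}$ is the degree $k$ part of the Koszul complex of $(w_i)$ on $\operatorname{gr}V$, tensored with $\C[z]$. By Lemma \ref{lem:tor} it has no homology for $k>d$. So $K^{(d)}$ already resolves $V_\infty$. Finally, each $\calo_a$ is flat over $\C[z]$.
\end{proof}

We now use Douady's theorem on privileged neighborhoods \cite[\S7]{do}. For a product $Q$ of compact convex planar sets with nonempty interior, let $B(Q)$ be the Banach space of functions continuous on $Q$ and holomorphic in its interior. Given a finite free resolution of a coherent analytic sheaf near a point, the theorem provides arbitrarily small neighborhoods $Q$ of that point on which the induced complex of free $B(Q)$-modules is exact, with all images closed and complemented.

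\begin{lemma}\label{lem:local}
For every $\rho>0$ there are $\rho'\in(0,\rho)$ and $C$ with the following property. Let $V\in\caly$ and $0\leq j\leq n$. Let $v$ be a bounded holomorphic map from the ball $B(0,\rho)$ to $K_{j-1}(V)$ that lies locally in the image of $\delta$. Then $v=\delta u$ on $B(0,\rho')$ for a holomorphic map $u$ into $K_j(V)$ with $\sup\|u\|\leq C\sup\|v\|$.
\end{lemma}

\begin{proof}
By compactness it suffices to treat all $V$ near a given $V^0\in\caly$. Identify $V_k$ with $V^0_k$ by orthogonal projection, for $k\leq d$. The differentials $\delta_V$ become polynomial matrices of bounded degree, with coefficients continuous in $V$.

Choose a neighborhood $Q\subset B(0,\rho)$ of $0$ by Douady's theorem for the complex of $V^0$, and put $X_j=K_j(V^0)\otimes B(Q)$. There are bounded operators $h:X_{j-1}\to X_j$ with $\delta_{V^0}h+h\delta_{V^0}=1$ on $X_j$ for all $j\geq0$. For $V$ near $V^0$, the operator $\Theta=\delta_Vh+h\delta_V$ has an inverse of norm at most $2$ on each of these spaces. Moreover $\Theta\delta_V=\delta_V\Theta$ on $X_{j+1}$ for $j\geq0$.

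By Cartan's Theorem B, $v=\delta_Vu_0$ for some $u_0$ holomorphic on $B(0,\rho)$. On $Q$ put
\[
u=\Theta^{-1}hv=\Theta^{-1}(\Theta-\delta_Vh)u_0=u_0-\delta_V\Theta^{-1}hu_0 .
\]
The last expression shows that $\delta_Vu=v$, and the first gives the bound.
\end{proof}

\begin{lemma}\label{lem:dbar}
Let $E$ be a subspace of $\calp_d$ and let $1\leq j\leq n$. Every $\dbar$-closed $E$-valued $(0,j)$-form $G$ on $\C^n$ with $\int\|G(z)\|_z^2d\mu<\infty$ can be written as $G=\dbar U$ with
\[
\int\|U(z)\|_z^2\,d\mu\leq C\int\|G(z)\|_z^2\,d\mu ,
\]
where $C$ does not depend on $G$.
\end{lemma}

\begin{proof}
Let $R^2=2nd+1$ and $(\sigma_ze)(w)=e(z+Rw)$. Then $\|e\|_z\leq\|\sigma_ze\|\leq R^d\|e\|_z$, so we may use the metric $\|\sigma_ze\|$. With this metric, $\sigma$ embeds $\C^n\times E$ isometrically as a holomorphic subbundle of the flat bundle $\C^n\times\calp_d$. We have
\[
\partial_{z_i}\sigma_ze=R^{-1}\partial_{w_i}\sigma_ze,
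\]
and $\partial_{w_i}$ has norm at most $\sqrt d$ on $\calp_d$. So the components $\beta_i$ of the second fundamental form have norm at most $\sqrt d/R$. The Nakano curvature form of the subbundle at a tensor $(\xi_i)$ is
\[
-\Big\|\sum_i\beta_i\xi_i\Big\|^2\geq-\frac{nd}{R^2}\sum_i\|\xi_i\|^2\geq-\frac12\sum_i\|\xi_i\|^2 .
\]
After multiplying the metric by $e^{-|z|^2}$, the curvature is at least $1/2$ in the sense of Nakano. For a hermitian holomorphic bundle on $\C^n$ with such a lower bound, $\dbar$ is solvable on $(n,j)$-forms with a uniform $L^2$ estimate \cite[Ch.~VIII, Theorem 6.1]{de}. We apply this to $dz_1\wedge\dots\wedge dz_n\wedge G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:division}]
By Lemma \ref{lem:resolution}, $N_d$ generates $N$. Condition (1) implies (2), because the sections of the coherent subsheaf $N\calo\subset\calo^r$ are closed under locally uniform convergence.

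We prove that (2) implies (3). Let $K_j$ be the complex associated with the sequence $(N_k)$ itself. At a point $z$ give $K_j$ the norm induced by $\|\cdot\|_z$, and keep the euclidean norm on $K_{-1}$. For a map or form $v$ with values in $K_j$, put
\[
|v|_*(z)=\|v(z)\|_z\,e^{-|z|^2/2}.
\]
The translation $\tau_a$ is an isometry from $(K_j,\|\cdot\|_a)$ onto $K_j((\tau_aN_k))$, where $\tau_a$ acts trivially on $K_{-1}$. It satisfies $\tau_a\delta(a+\zeta)=\delta(\zeta)\tau_a$. In particular $|\delta v|_*\leq C|v|_*$.

For $\rho\leq1$ we can apply Lemma \ref{lem:local} to $\zeta\mapsto\tau_av(a+\zeta)/k_a(a+\zeta)$. By Lemma \ref{lem:norms}(1) and the identity $|k_a(z)|e^{-|z|^2/2}=e^{-|z-a|^2/2}$, we obtain the following statement, uniformly in $a$. If $v$ is holomorphic on $B(a,\rho)$ and lies locally in the image of $\delta$, then $v=\delta u$ on $B(a,\rho')$ with $u$ holomorphic and
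\begin{equation}\label{eq:lift}
\sup_{B(a,\rho')}|u|_*\leq C\sup_{B(a,\rho)}|v|_* .
\end{equation}

Let $f$ satisfy (2), and put $f^\sharp(a)=\sup_{B(a,1)}|f|_*$. We construct radii $1>\rho_0>\dots>\rho_n$, independent of $f$, and for each tuple $(a_0,\dots,a_j)$ of diameter less than $\rho_j$ a holomorphic map $u_{a_0\dots a_j}:B(a_0,2\rho_j)\to K_j$, such that
\[
\delta u_{a_0}=f,\qquad
\delta u_{a_0\dots a_j}=\sum_{i=0}^j(-1)^iu_{a_0\dots\widehat{a_i}\dots a_j},\qquad
|u_{a_0\dots a_j}|_*\leq C\max_if^\sharp(a_i).
\]
For $j=0$ use (\ref{eq:lift}) with $\rho=1$, and set $2\rho_0=\rho'$. For $j\geq1$ and a tuple of diameter less than $\rho_{j-1}$, the alternating sum is defined on $B(a_0,\rho_{j-1})$ and is annihilated by $\delta$. By Lemma \ref{lem:resolution} it lies locally in the image of $\delta$. So we can use (\ref{eq:lift}) with $\rho=\rho_{j-1}$, and set $2\rho_j=\rho'$.

Choose a smooth partition of unity $(\chi_a)$ formed by the translates of one function along a lattice, with $\chi_a$ supported in $B(a,\rho_n/2)$. For $0\leq j\leq n$ define the $K_j$-valued $(0,j)$-form
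\[
G^j=\sum_{a_0,\dots,a_j}\chi_{a_0}\,\dbar\chi_{a_1}\wedge\dots\wedge\dbar\chi_{a_j}\otimes u_{a_0\dots a_j}.
\]
Let $\delta$ act on the coefficients of forms, so that it commutes with $\dbar$. From $\sum\chi_a=1$ and $\sum\dbar\chi_a=0$ we get
\[
\delta G^0=f,\qquad\delta G^j=\dbar G^{j-1}\quad(1\leq j\leq n).
\]
A bounded number of tuples contributes at each point. The mean value inequality for $f/k_b$ on $B(b,1)$, for $b\in B(z,2)$, therefore gives
\[
|G^j|_*^2(z)\leq C\sup_{B(z,2)}|f|_*^2\leq C'\int_{B(z,3)}|f|_*^2\,dV .
\]
Hence $\int|G^j|_*^2dV\leq C\|f\|^2$.

Put $U^n=0$. For $j=n,\dots,1$ in turn, apply Lemma \ref{lem:dbar} componentwise to find a $K_j$-valued $(0,j-1)$-form $U^{j-1}$ with
\[
\dbar U^{j-1}=G^j-\delta U^j,\qquad\int|U^{j-1}|_*^2\,dV\leq C\|f\|^2 .
\]
The right side of the equation is $\dbar$-closed. For $j=n$ this holds for reasons of degree, and for $j<n$ it holds because
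\[
\dbar(G^j-\delta U^j)=\delta G^{j+1}-\delta(G^{j+1}-\delta U^{j+1})=0 .
\]
The same computation with $j=0$ shows that $g=G^0-\delta U^0$ is an entire map into $K_0=N_d$. It satisfies $\delta g=f$ and the estimate in (3).

Finally we prove that (3) implies (1) by dilating $g$. On the ball, dilations were combined with a bounded right inverse for a similar purpose in the appendix of \cite{dty}. For $1/2\leq t<1$ put $g^t(z)=g(tz)$. By Lemma \ref{lem:norms}(1) and the inequality $1-t^2\geq(1-t)^2$,
\[
|g^t|_*^2(z)\leq C\big(1+(1-t)|z|\big)^{2d}e^{-(1-t^2)|z|^2}\,|g|_*^2(tz)\leq C'|g|_*^2(tz).
\]
So the functions $\delta g^t$ are bounded in $\F^r$. They tend to $f$ pointwise as $t\to1$, and therefore weakly. Since $[N]$ is weakly closed, it remains to show that $\delta g^t\in[N]$.

Write $g=\sum g_ie_i$ in a basis of $N_d$. Lemma \ref{lem:norms}(1) gives $|g_i(z)|\leq C(1+|z|)^d\|g(z)\|_z$. For fixed $t<1$ it follows that $g_i(tz)$ is square integrable for the measure $(1+|z|)^{2d}d\mu$. This measure is radial, so the Taylor series of $g_i(tz)$ converges in the corresponding norm. Hence $g_i(tz)e_i(z)$ is a limit in $\F^r$ of polynomial multiples of $e_i$, and $\delta g^t\in[N]$.
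\end{proof}

\end{document}
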